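# Every linearly convergent time-invariant gradient method has a proximal variant with the same rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lessard, Recht and Packard conjectured that every convergent first-order method in Lur'e form has a proximal variant with precisely the same rate. Li, Lestas and Nagahara gave a partial answer for projections, assuming a sign condition and a particular kind of Lyapunov certificate. We prove the conjecture for dimension-free rates, assuming only that the unconstrained method converges linearly. The variant has fixed coefficients and finitely many states, uses one gradient and one proximal step per iteration, and keeps the exact worst-case rate. We also show that this is impossible, in general, for schemes that evaluate the gradient at the projected point.

## 1. Introduction

Fix $0<m<L$. Let $S(m,L)$ be the class of $m$-strongly convex, $L$-smooth functions. A *method* is a real triple $(A,B,C)$ of sizes $n\times n$, $n\times1$ and $1\times n$. As in [2], it acts in each dimension $d$ through Kronecker products with $I_d$:
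$$\xi_{k+1}=A\xi_k+B\nabla f(y_k),\qquad y_k=C\xi_k. \tag{1}$$

**Definition.** The method *has rate* $\rho\in(0,1)$ if, for every $d$ and every $f\in S(m,L)$ on $\mathbb R^d$, there is a fixed point $\xi_*$ with $C\xi_*=\arg\min f$ such that every trajectory satisfies $\limsup_k|\xi_k-\xi_*|^{1/k}\le\rho$.

No uniformity in $f$ or $d$ is required. The least such $\rho$ is the exact worst-case rate.

### Previous results

Lessard, Recht and Packard [1] conjectured that any convergent method (1) has a proximal variant, for minimizing $f+g$, with precisely the same rate. The best results I know are the following.

- Li, Lestas and Nagahara [2] treat indicator functions $g$. They assume $CB<0$ and a quadratic Lyapunov function derived from an integral quadratic constraint that holds at every step. Their projected method keeps the rate bound given by that certificate.
- Li, Zhou, Shen and Nagahara [3] extend this to higher relative degree, under the same kind of certificate. They leave proximal methods open.
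- Upadhyaya, Berg Thomsen, Dieuleveut and Taylor [4] give rate-preserving proximal versions of two particular methods. One is Prox-TMM, which extends the triple momentum method (TMM) [10] at the optimal rate $1-\sqrt{m/L}$.
- Bok and Altschuler [5] extend optimized smooth convex methods by adding a subgradient to each gradient. Their guarantees lose a constant factor and need a separate verification for each method.

### New results

A *$\rho$-stable filter* is a real rational function of the delay $\tau$ with no poles in $|\tau|\le1/\rho$. It is implemented by a minimal realization with an arbitrary initial state. Given three such filters $P,Q,W$, consider
$$\begin{aligned}
&\xi_{k+1}=A\xi_k+Bv_k,\qquad y_k=C\xi_k,\qquad v_k=\nabla f(y_k)+w_k,\\
&w=Ws,\qquad z=Py+Qv,\qquad s_k\in\partial g(z_k).
\end{aligned}\tag{2}$$
This is the original method, with its original parameters, fed with the gradient plus a filtered subgradient. The idea of adding a subgradient appears in [5], where $W=1$.

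Suppose $\gamma:=-Q(0)W(0)>0$. Then $z_k=z_k^\circ-\gamma s_k$, where $z_k^\circ$ is a linear function of the current state and $\nabla f(y_k)$. So (2) is explicit:
$$z_k=\operatorname{prox}_{\gamma g}(z_k^\circ),\qquad s_k=(z_k^\circ-z_k)/\gamma .$$
If $g=0$ and $W$ starts at rest, (2) reproduces the iterates of (1). Write $\chi_k$ for the full state, consisting of $\xi_k$ and the filter states.

**Theorem 1.** *Suppose (1) has rate $\rho$. Then there are $\rho$-stable filters $P,Q,W$ with $\gamma>0$, and a constant $c$, such that the following holds. For every $d$, every $f\in S(m,L)$ and every closed proper convex $g$, scheme (2) has a fixed point $\chi_*$ at which $y=z=x_*:=\arg\min(f+g)$. Every trajectory satisfies*
$$|\chi_k-\chi_*|+|z_k-x_*|\le c\,(k+1)^{2n}\rho^k\,|\chi_0-\chi_*| .$$
*If $(A,B,C)$ is minimal (controllable and observable), the factor $(k+1)^{2n}$ can be omitted.*

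Take $\rho$ to be the exact worst-case rate of (1). Since $g=0$ is allowed, (2) has exactly that worst-case rate, which is the conjecture. Compared with [2, 3], no certificate, sign or relative degree is assumed, $g$ is arbitrary, and the true rate is preserved. For example, the theorem covers heavy-ball, Nesterov and delayed methods at every linearly convergent tuning.

In (2) the points $z_k$ are feasible, but the gradient points $y_k$ need not be. Algorithm 1 of [2] instead evaluates the gradient at the projected point. It has the form
$$\chi_{k+1}=\mathbf A\chi_k+\mathbf B\nabla f(y_k)+\mathbf B_2s_k,\quad y_k=\mathbf C\chi_k,\quad s_k\in N_\Omega(y_{k+1}),\quad \mathbf C\mathbf B_2<0, \tag{3}$$
where $N_\Omega$ is the normal cone. Define the rate of (3) as above, over all $d$, $f$ and nonempty closed convex $\Omega$, with $\arg\min_\Omega f$ as the target. The next theorem shows that a change of architecture is necessary.

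**Theorem 2.** *For all $0<m<L$ there is a four-state method with $CB<0$ and some rate $\rho$ that has the following property. No scheme (3), with any number of states, in which $(\mathbf A,\mathbf B,\mathbf C)$ has the same transfer function as $(A,B,C)$, has rate $\rho$.*

Section 5 extends Theorem 1 to maximal monotone operators. In particular, it gives an explicit method of rate $1-\sqrt{m/L}$ for that setting.

## 2. Preliminaries

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. Put
$$\delta=\frac1{L-m},\qquad A_m=A+mBC,\qquad H(\tau)=-\tau C(I-\tau A_m)^{-1}B .$$
Write $H(\lambda/\rho)=h(\lambda)/\alpha(\lambda)$ with coprime real polynomials, $\alpha(0)=1$ and $h(0)=0$. Set $\beta=h+\delta\alpha$.

### Quadratic objectives

Suppose (1) has rate $\rho$. Taking $f=\frac{m+t}2|y|^2$ shows that $A_m+tBC$ has spectral radius at most $\rho$ for $0\le t\le1/\delta$. We have
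$$\det(I-\tau(A_m+tBC))=\det(I-\tau A_m)(1+tH(\tau)),$$
and $\alpha$ divides $\det(I-\lambda A_m/\rho)$. Hence
$$\alpha+th\ \text{ has no zeros in }\mathbb D\qquad(0\le t\le1/\delta). \tag{4}$$
In particular $\alpha$, $\beta$ and $\beta+\delta\alpha$ have no zeros in $\mathbb D$ and are positive on $[0,1)$.

For $f=\frac m2|y-x|^2$ the fixed point is $\iota x$, where $\iota=-m(I-A_m)^{-1}B$. So $C\iota=1$, which says
$$H(1)=h(\rho)/\alpha(\rho)=1/m. \tag{5}$$
It follows that $A\iota=\iota$.

### Factorization

A *unit* is a function that is analytic and zero-free near $\overline{\mathbb D}$, has real Taylor coefficients, and is positive on $[-1,1]$. Units and their inverses have absolutely summable coefficients.

Let $\Phi$ be analytic and zero-free near $\mathbb T$, with real Laurent coefficients, winding number $0$ and $\Phi(1)>0$. Splitting the Laurent series of $\log\Phi$ gives the Wiener–Hopf factorization $\Phi=\bar UV$ on $\mathbb T$, with units $U,V$. If $\Phi$ is rational, so are $U$ and $V$, because $V(\lambda)=\Phi(\lambda)/U(1/\lambda)$ continues $V$ meromorphically to the sphere.

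### Multipliers

For $0<r<1$, let $\mathcal M_r$ be the set of functions
$$M(\lambda)=1-\sum_{j\ne0}\mu_j\lambda^j,\qquad \mu_j\ge0,\quad\sum\mu_jr^j\le1,\quad\sum\mu_jr^{-j}\le1 .$$
These are the exponentially weighted O'Shea–Zames–Falb multipliers [8, 9].

The constraints give $\sum\mu_jr^{-|j|}\le2$ and $\sum\mu_j\le2/(r+r^{-1})<1$. So $M$ is analytic near $\mathbb T$, and $\operatorname{Re}M>0$ on $\mathbb T$. The set $\mathcal M_r$ is convex. It is compact in $C(\mathbb T)$, by the bound $\mu_j\le r^{|j|}$ and Fatou's lemma. For the same reason, if $r_i\downarrow\rho$ and $M_i\in\mathcal M_{r_i}$, a subsequence converges uniformly to an element of $\mathcal M_\rho$.

We identify a sequence $(p_k)_{k\ge0}$ in $\mathbb R^d$ with the formal series $\sum p_k\lambda^k$, and set $p_k=0$ for $k<0$. Write $\langle p,q\rangle_T=\sum_{k\le T}\langle p_k,q_k\rangle$ and $\|p\|_T^2=\langle p,p\rangle_T$.

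Call $(p,q)$ *admissible* if $\rho^kp_k\in\partial\psi(\rho^kq_k)$ for all $k$, for some closed convex $\psi$ with $\psi(0)=\min\psi=0$. Recall that the Moreau envelope $\psi_\varepsilon$ is convex and $1/\varepsilon$-smooth, and that $p\in\partial\psi(q)$ implies $p=\nabla\psi_\varepsilon(q+\varepsilon p)$.

The next lemma is a version of the classical Zames–Falb inequality.

**Lemma 3.** *Let $M=\bar UV\in\mathcal M_\rho$, with units $U,V$. If $(p,q)$ is admissible, then $\langle Up,Vq\rangle_T\ge0$ for all $T$.*

*Proof.* First let $p,q\in\ell^2$. Put $a_k=\rho^{-2k}\psi^*(\rho^kp_k)\ge0$ and $b_k=\rho^{-2k}\psi(\rho^kq_k)\ge0$. By Fenchel–Young,
$$\langle p_k,q_k\rangle=a_k+b_k,\qquad \langle p_k,q_{k-j}\rangle\le\rho^ja_k+\rho^{-j}b_{k-j}.$$
Parseval's identity and the constraints on $\mu$ give
$$\langle Up,Vq\rangle_\infty=\sum_k\langle p_k,q_k\rangle-\sum_j\mu_j\sum_k\langle p_k,q_{k-j}\rangle\ge0 .$$

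In general, let $\varepsilon>0$. Define $q'\in\ell^2$ by requiring $Vq'$ to equal $V(q+\varepsilon p)$ up to time $T$ and to vanish afterwards. Put $p_k'=\rho^{-k}\nabla\psi_\varepsilon(\rho^kq_k')$. Then $p'\in\ell^2$, the pair $(p',q')$ is admissible, and $p'=p$ up to time $T$. Therefore
$$0\le\langle Up',Vq'\rangle_\infty=\langle Up,V(q+\varepsilon p)\rangle_T .$$
Let $\varepsilon\to0$. ∎

## 3. Convergence implies a certificate at the exact rate

Kharitenko and Scherer [6] showed that the Zames–Falb stability test is necessary when all dimensions are allowed. We use that idea. We need a weighted, multichannel version, and then a finite certificate at the critical rate itself.

**Lemma 4.** *Let $0<r<1$ and let $K:\mathbb T\to\mathbb C^{\ell\times\ell}$ be continuous. At least one of the following holds.*

*(a) There are $M_i\in\mathcal M_r$ and $\theta_i\ge0$ with $\sum\theta_i=1$ such that $\operatorname{diag}(\theta_iM_i)K$ has positive semidefinite Hermitian part on $\mathbb T$.*

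*(b) There are $\omega_e\in\mathbb T$ and $\mathbf v_e\in\mathbb C^\ell$, $1\le e\le J$, with the following property. For each channel $i$, the sequences*
$$p_k=\big(r^k\omega_e^{-k}(\mathbf v_e)_i\big)_e,\qquad q_k=-\big(r^k\omega_e^{-k}(K(\omega_e)\mathbf v_e)_i\big)_e$$
*in $\mathbb C^J=\mathbb R^{2J}$ satisfy, for some $a,b\ge0$ and $c_0>a+b$,*
$$\langle p_k,q_k\rangle=c_0r^{2k},\qquad\langle p_k,q_l\rangle\le ar^{2k}+br^{2l}\quad(k\ne l). \tag{6}$$

*Proof.* The functions $\mathbf M=\operatorname{diag}(\theta_iM_i)$ form a compact convex set. Suppose (a) fails. By compactness there are finitely many pairs $(\omega_e,\mathbf v_e)$ such that, for every $\mathbf M$, at least one of the numbers
$$\operatorname{Re}\,\mathbf v_e^*\mathbf M(\omega_e)K(\omega_e)\mathbf v_e$$
is negative. The vectors of these numbers form a compact convex set disjoint from $\mathbb R_+^J$. By separation, one fixed nonnegative combination of the numbers is negative for every $\mathbf M$. Absorb its weights into the $\mathbf v_e$.

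Fix $i$, take $\theta_i=1$, and put
$$c_j=-\sum_e\operatorname{Re}\big(\omega_e^j\,\overline{(\mathbf v_e)_i}\,(K(\omega_e)\mathbf v_e)_i\big).$$
Then $\langle p_k,q_l\rangle=r^{k+l}c_{k-l}$, and $c':=\max_{\mathcal M_r}\sum\mu_jc_j<c_0$.

Restrict this maximization to $|j|\le j_0$. Linear programming duality gives $a,b\ge0$ with $a+b\le c'$ and $c_j\le ar^j+br^{-j}$ for $0<|j|\le j_0$. A limit point of $(a,b)$ as $j_0\to\infty$ works for all $j\ne0$. This gives (6). ∎

Sequences satisfying (6) come from an actual objective. Use the standard interpolant
$$\psi(x)=\max\Big\{0,\ \sup_k\big(\langle p_k,x\rangle-(c_0-b)r^{2k}\big)\Big\}.$$
By (6), the maximum at $x=q_l$ is attained by the term $k=l$. So $p_l\in\partial\psi(q_l)$. Hence $f=\psi_\delta+\frac m2|\cdot|^2$ belongs to $S(m,L)$ and is minimized at $0$. At the points $y_k=q_k+\delta p_k$ it satisfies
$$\nabla f(y_k)=my_k+p_k,\qquad |y_k|\ge\delta|p_k|=\delta r^k|p_0|>0. \tag{7}$$

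**Proposition 5.** *If (1) has rate $\rho$, there is $M\in\mathcal M_\rho$ with*
$$\operatorname{Re}(M\beta\bar\alpha)\ge0\quad\text{on }\mathbb T. \tag{8}$$
*It can be chosen so that either $M$ is a Laurent polynomial or equality holds identically in (8).*

*Proof.* Let $\rho<r<1$. Apply Lemma 4 with $\ell=1$ and $K(\omega)=H(\omega/r)+\delta$. In case (b), put $\tau_e=\omega_e/r$ and
$$\xi_k=\big(\tau_e^{1-k}(I-\tau_eA_m)^{-1}B\mathbf v_e\big)_e .$$
Then $\xi_{k+1}=A_m\xi_k+Bp_k$ and $C\xi_k=q_k+\delta p_k$. By (7), this is a trajectory of (1) that violates rate $\rho$.

So (a) holds for every such $r$. Let $r\downarrow\rho$ along a subsequence on which the multipliers converge. This gives (8) wherever $\alpha\ne0$, and (8) is trivial where $\alpha=0$.

Now suppose the real-analytic function $G(\varphi)=\operatorname{Re}(M\beta\bar\alpha)(e^{i\varphi})$ is not identically zero. It has finitely many zeros $\varphi_e$ modulo $2\pi$, possibly none, of orders at most some $n_0\ge1$. Let $\Delta(\varphi)$ be the minimum of $1$ and the distance to these zeros. Then $G\ge c_1\Delta^{n_0}$ for some $c_1>0$. Consider the finite-dimensional vectors
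$$\mathbf m_j=\big(\rho^j,\ \rho^{-j},\ (j^te^{ij\varphi_e})_{e,\ 0\le t<n_0}\big).$$

For any $j_0$, the absolutely convergent sum $\sum_{|j|>j_0}\mu_j\mathbf m_j$ equals a *finite* nonnegative combination $\sum_{|j|>j_0}\mu_j'\mathbf m_j$. This is the Richter–Tchakaloff argument, which we recall. The sum lies in the closure of the cone generated by those $\mathbf m_j$ with $|j|>j_0$ and $\mu_j>0$. If it lay on the relative boundary, a supporting functional that is nonzero on their span would vanish on the sum. It would then vanish on every generator, which is impossible. So the sum lies in the relative interior, which is contained in the cone.

Replace the tail of $M$ by $\mu'$. The first two coordinates of $\mathbf m_j$ show that the resulting Laurent polynomial $M'$ lies in $\mathcal M_\rho$. The other coordinates show that $M'-M$ vanishes to order $n_0$ at each $\varphi_e$. Since $\sum(\mu_j+\mu'_j)\rho^{-|j|}\le4$, the $\varphi$-derivatives of $M'-M$ of orders $0,\dots,n_0$ are bounded by $4\sup_{j>j_0}j^{n_0}\rho^j$. This tends to $0$ as $j_0\to\infty$.

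By Taylor's theorem, $|M'-M|\le o(1)\Delta^{n_0}$ uniformly. So $M'$ satisfies (8) for large $j_0$. ∎

## 4. Proof of Theorem 1

### The filters

Assume (4), (5) and (8).

**Lemma 6.** *If $Z$ is continuous on $\mathbb T$ and $\operatorname{Re}Z>0$, then $M\beta+Z\alpha$ is zero-free on $\mathbb T$ and has winding number $0$.*

*Proof.* Where $\alpha\ne0$, (8) gives $\operatorname{Re}\big((M\beta+Z\alpha)\bar\alpha\big)>0$. Where $\alpha=0$, coprimeness gives $M\beta\neq0$. The allowed functions $Z$ form a convex set, so the winding number does not depend on $Z$. For $Z=\delta M$ the function is $M(\beta+\delta\alpha)$, which has winding number $0$ by (4). ∎

The construction rests on the function
$$\Psi=M\beta+\delta\bar M\alpha\quad\text{on }\mathbb T.$$
By Lemma 6 it is zero-free with winding number $0$. Also $\Psi(1)=M(1)(\beta+\delta\alpha)(1)>0$.

Choose $N\in\mathcal M_\rho$ such that $\Psi/N$ is rational. It will serve as the multiplier for $g$. Proposition 5 guarantees that such an $N$ exists:

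- If $M$ is a Laurent polynomial, take $N=1$.
- If equality holds identically in (8), then $\bar M/M=-\beta\bar\alpha/(\bar\beta\alpha)$ is rational. Take $N=M$.

Factor $\Psi/N$ and rescale the factors to obtain
$$\Psi=\nu N\bar ED,\qquad E(\rho)=1,\quad D(\rho)=h(\rho),\quad\nu>0, \tag{9}$$
with rational units $E,D$. The rescaling is possible because $h(\rho)=\alpha(\rho)/m>0$.

Choose real polynomials $X,Y$ with $X\alpha+Yh=1$. Note that $X(0)=1$. With $\lambda=\rho\tau$, define
$$W=1/E,\qquad Q=-DX,\qquad P=D\,(mX+Y). \tag{10}$$
These filters are $\rho$-stable, and $\gamma=D(0)/E(0)>0$. At $\tau=1$, (5) and (9) give $W=1$ and $P=\alpha X+hY=1$.

### The main estimate

**Proposition 7.** *Let $y,p,w,z,s$ be sequences in $\mathbb R^d$. Put $q=y-\delta p$, $u=p+w$ and $\zeta=Xu-Yy$, and define the residual*
$$e=(e^1,e^2,e^3)=(\alpha y+hu,\ z+D\zeta,\ s-Ew).$$
*If $(p,q)$ and $(s,z)$ are admissible, then*
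$$\max_{k\le T}|(y_k,p_k,w_k,z_k,s_k)|\le c\sum_{k\le T}|e_k|,$$
*with $c$ independent of $T$, $d$ and the sequences. If $N=1$, admissibility of $(s,z)$ can be replaced by $\langle s_k,z_k\rangle\ge0$ for all $k$.*

*Proof.* Factor $M=\bar UV$ and $\nu N=\bar U_2V_2$, with $U_2,V_2$ constant if $N=1$. Put
$$x^\pm=(Up\pm Vq,\ U_2s\pm V_2z).$$
Lemma 3, together with the pointwise hypothesis when it is used, gives $\|x^-\|_T\le\|x^+\|_T$ for all $T$.

*Step 1: the key identity.* The relation $X\alpha+Yh=1$ gives $u=\alpha\zeta+Ye^1$ and $y=-h\zeta+Xe^1$. Hence
$$x^\pm=(\Gamma\mp\Lambda)\binom\zeta w+\varepsilon^\pm,\qquad
\Gamma=\begin{pmatrix}U\alpha&-U\\0&U_2E\end{pmatrix},\quad
\Lambda=\begin{pmatrix}V\beta&-\delta V\\V_2D&0\end{pmatrix}.$$
Here $\varepsilon^\pm$ are obtained from $e$ by fixed causal filters with summable coefficients. By (9), on $\mathbb T$,
$$\Gamma^*\Lambda=\begin{pmatrix}M\beta\bar\alpha&-\delta M\bar\alpha\\ \Psi-M\beta&\delta M\end{pmatrix}.$$
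Since $\Psi-M\beta=\delta\bar M\alpha$, the off-diagonal entries cancel in the Hermitian part:
$$\tfrac12(\Gamma^*\Lambda+\Lambda^*\Gamma)=\operatorname{diag}\big(\operatorname{Re}(M\beta\bar\alpha),\ \delta\operatorname{Re}M\big)\succeq0. \tag{11}$$

*Step 2: $\Gamma+\Lambda$ is invertible on $\overline{\mathbb D}$.* For $0<t\le1$, define $\Gamma_t,\Lambda_t$ by replacing $(U_2,V_2)$ with $(U_2/t,tV_2)$. This leaves (11) unchanged.

Suppose $(\Gamma_t+\Lambda_t)\mathbf v=0$ at a point of $\mathbb T$. Expanding the squared norm and using (11) gives $\Gamma_t\mathbf v=\Lambda_t\mathbf v=0$. Then $\mathbf v_2=0$ and $\alpha\mathbf v_1=\beta\mathbf v_1=0$, so $\mathbf v=0$. Therefore
$$t\det(\Gamma_t+\Lambda_t)=(U\alpha+V\beta)U_2E+t^2V_2D(U+\delta V)$$
is zero-free on $\mathbb T$.

At $t=0$ the right side is also zero-free on $\mathbb T$, with winding number $0$. This follows from Lemma 6 and the identity $\bar U(U\alpha+V\beta)=M\beta+|U|^2\alpha$. Homotopy and the argument principle finish the step.

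So $S=(\Gamma-\Lambda)(\Gamma+\Lambda)^{-1}$ is analytic near $\overline{\mathbb D}$. By (11) and the maximum principle, $\|S\|\le1$ on $\overline{\mathbb D}$. Moreover
$$x^+=Sx^-+\eta,\qquad \eta=\varepsilon^+-S\varepsilon^-,\qquad \hat\eta_T:=\sum_{k\le T}|\eta_k|\le c\sum_{k\le T}|e_k| .$$

*Step 3: $\sigma:=\|S(0)\|<1$.* Suppose $|S(0)\mathbf v|=|\mathbf v|$. By the maximum principle, $S\mathbf v$ is constant. Put $\phi=(\Gamma+\Lambda)^{-1}\mathbf v$. Throughout $\overline{\mathbb D}$,
$$4\operatorname{Re}\langle\Gamma\phi,\Lambda\phi\rangle=|\mathbf v|^2-|S\mathbf v|^2=0 .$$
By (11), $\phi_2$ vanishes on $\mathbb T$, hence identically. At $\lambda=0$ the equality then reads $\delta U(0)V(0)|\phi_1(0)|^2=0$. So $\phi(0)=0$ and $\mathbf v=0$.

*Step 4: an energy bound.* Define
$$\Sigma_T=\|x^+\|_T^2-\|x^-\|_T^2,\qquad\Theta_T=\|x^-\|_T^2-\|Sx^-\|_T^2,\qquad\hat x_T=\max_{k\le T}|x_k^+| .$$
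Both $\Sigma_T$ and $\Theta_T$ are nonnegative and vanish for $T=-1$. Their sum satisfies
$$\Sigma_T+\Theta_T=\|x^+\|_T^2-\|x^+-\eta\|_T^2\le2\hat x_T\hat\eta_T .$$
From $\Sigma_k\ge0$ we get
$$|x_k^-|\le|x_k^+|+\sqrt{\Sigma_{k-1}}. \tag{12}$$
Apply the $\ell^2$-contraction $S$ to $x^-$ truncated after time $k-1$. The output agrees with $Sx^-$ up to time $k-1$, and equals $(Sx^-)_k-S(0)x_k^-$ at time $k$. So this last vector has norm at most $\sqrt{\Theta_{k-1}}$. Consequently
$$|x_k^+|\le\sigma|x_k^+|+\sqrt{\Sigma_{k-1}}+\sqrt{\Theta_{k-1}}+|\eta_k| .$$
Maximizing over $k\le T$ gives $(1-\sigma)\hat x_T\le2\sqrt{\hat x_T\hat\eta_T}+\hat\eta_T$. Hence $\hat x_T\le9(1-\sigma)^{-2}\hat\eta_T$.

By (12), $x^-$ obeys a bound of the same form. Inverting the units $U,V,U_2,V_2$ bounds $p,q,s,z$. Finally, $y=q+\delta p$ and $w=(s-e^3)/E$. ∎

### Conclusion of the proof

Let $s_*=-\nabla f(x_*)\in\partial g(x_*)$. Recall that $A\iota=\iota$, $C\iota=1$, and $P=W=1$ at $\tau=1$. So the values
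$$\xi=\iota x_*,\qquad y=z=x_*,\qquad w=s=s_*,\qquad v=0,$$
with the filters in steady state, form a fixed point $\chi_*$.

Given a trajectory, put
$$p_k=\rho^{-k}\big(\nabla f(y_k)-\nabla f(x_*)-m(y_k-x_*)\big).$$
From now on, let $\xi,y,v,w,z,s$ denote the deviations from the fixed point, multiplied by $\rho^{-k}$.

The pair $(s,z)$ is admissible, with $\psi=g(x_*+\cdot)-g(x_*)-\langle s_*,\cdot\rangle$. The function
$$f_0=f(x_*+\cdot)-f(x_*)-\langle\nabla f(x_*),\cdot\rangle-\tfrac m2|\cdot|^2$$
is convex and $1/\delta$-smooth, so $f_0^*-\frac\delta2|\cdot|^2$ is closed and convex. Taking its conjugate as $\psi$ shows that $(p,y-\delta p)$ is admissible.

With $u=p+w=v-my$, the state equation reads
$$(I-\lambda A_m/\rho)\,\xi=\xi_0+(\lambda/\rho)Bu. \tag{13}$$
Therefore $e^1=\alpha\,C(I-\lambda A_m/\rho)^{-1}\xi_0$. By (10), $e^2$ and $e^3$ come only from the initial filter states. Their $\ell^1$ norms are at most $c\Delta_0$, where $\Delta_0=|\chi_0-\chi_*|$.

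In general, $\|(A_m/\rho)^k\|\le c(k+1)^{n-1}$. Proposition 7 then bounds $y,p,w,z,s$ by $c(k+1)^n\Delta_0$, and (13) gives $|\xi_k|\le c(k+1)^{2n}\Delta_0$.

If $(A,B,C)$ is minimal, so is $(A_m,B,C)$. Then $\alpha=\det(I-\lambda A_m/\rho)$, and $e^1$ is a polynomial of degree less than $n$. Proposition 7 bounds the five signals by $c\Delta_0$. By observability, $\xi_k$ is a fixed linear function of $y_j,u_j$ for $k\le j<k+n$. So $|\xi_k|\le c\Delta_0$.

In both cases the scaled filter states obey the same bounds as the signals, because the filters are $\rho$-stable. Undoing the scaling proves Theorem 1. ∎

**Remark 8.** For a minimal method, this section used only (4), (5), (8) and the rationality of $\Psi/N$. Taking $g=0$ shows that these conditions imply rate $\rho$.

To check (4), it is enough that $\alpha$ has no zeros in $\mathbb D$ and that $M$ and $M\beta/\alpha$ are analytic with positive real part there. Indeed, $\beta/\alpha$ then avoids $(-\infty,0]$, and $\alpha+th=(1-t\delta)\alpha+t\beta$.

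## 5. Monotone operators and explicit examples

Let $\mathcal B$ be maximal monotone, and let $x_*$ be the unique zero of $\nabla f+\mathcal B$. Replace $\partial g$ by $\mathcal B$ in (2), so that the proximal step becomes a resolvent step.

**Corollary 9.** *If (1) has rate $\rho$, then for every $r\in(\rho,1)$ the conclusion of Theorem 1 holds for all maximal monotone $\mathcal B$, with $r$ in place of $\rho$. If (8) holds with a rational $M\in\mathcal M_\rho$, then $r=\rho$ is allowed.*

*Proof.* When $N=1$, the proof uses only $\langle s_k,z_k\rangle\ge0$, which follows from monotonicity. We may take $N=1$ whenever $M$ is rational.

For $r>\rho$, carry out the construction at rate $r$. By (4) at rate $\rho$, the new $\alpha$ and $\beta$ are positive at $\lambda=1$. So (8) is strict there, and Proposition 5 supplies a Laurent polynomial. ∎

### The triple momentum method

For TMM [10], with $\rho=1-\sqrt{m/L}$, direct calculation gives
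$$\alpha=(1-\lambda)(1-\rho\lambda),\qquad h=\delta\lambda(2+\rho-\rho\lambda),\qquad\beta=\delta(1+\lambda).$$
Take $M=1-\rho\lambda$. Then $M\beta/\alpha=\delta\frac{1+\lambda}{1-\lambda}$, so (4) and (8) hold. Condition (5) follows from $m/L=(1-\rho)^2$. Moreover
$$\Psi=\delta(2+\rho)(1-\rho\lambda)(1-b/\lambda),\qquad b=\frac\rho{2+\rho}.$$
Put $a=b\rho$. Three choices of $N$ give three methods, each with error $O(\rho^k)$.

**(i) $N=1$.** Here $E=(1-b\lambda)/(1-a)$ and $D=(1-\rho)(1-\rho\lambda)/m$. A compact implementation is
$$\begin{aligned}
w_k&=aw_{k-1}+(1-a)s_k,\qquad s_k\in\mathcal B(z_k),\\
z_k&=\rho z_{k-1}+(1-\rho)\Big(y_k-\tfrac1m\big(\nabla f(y_k)+w_k\big)\Big),\\
y_{k+1}&=\rho^2y_k+\tfrac{1-\rho^2}{1-a}(z_k-az_{k-1}).
\end{aligned}$$
In scaled deviations, $s-Ew$, $R_1=\alpha z+Du$ and $R_2=Dy-hz$ are polynomials that depend linearly on the initial error. So $e^1=(hR_1+\alpha R_2)/D$ and $e^2=XR_1-YR_2$ are summable, and Proposition 7 applies. This method solves $0\in\nabla f(x)+\mathcal B(x)$ at rate $1-\sqrt{m/L}$ for every maximal monotone $\mathcal B$. The result of [4] covers $\mathcal B=\partial g$.

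**(ii) $N=1-b/\lambda$.** Now $E=1$ and $D$ is unchanged. This is (i) with $w=s$ and $\mathcal B=\partial g$, and it recovers the Prox-TMM recursion of [4].

**(iii) $N=(1-\rho\lambda)/(1-b\lambda)$.** This lies in $\mathcal M_\rho$, with $\mu_j=(\rho-b)b^{j-1}$ for $j\ge1$. Here $E$ is as in (i) and $D=\rho h/\lambda$, which corresponds to $z_k=y_{k+1}$. The method is TMM fed with $\nabla f(y_k)+w_k$, where
$$w_k=aw_{k-1}+(1-a)s_k,\qquad s_k\in\partial g(y_{k+1}).$$
The residuals $e^1$, $e^2=\rho(Xe^1-y_0)/\lambda$ and $e^3$ are polynomials, so Proposition 7 applies. Thus TMM has a closed-form variant of type (3) with its exact rate. The next section shows that some methods have none.

## 6. Proof of Theorem 2

### The method

By the intermediate value theorem, choose $\rho\in(0,1)$ with
$$\frac Lm=\frac{1+\rho+\rho^2}{(1-\rho^2)(1-\rho^4)} .$$
Set
$$\alpha=(1-\lambda^2)(1-\rho^2\lambda^2),\qquad\beta=\delta(1+\lambda+\lambda^2).$$
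Then $h=\beta-\delta\alpha=\delta\lambda R(\lambda)$, where
$$R(\lambda)=1+(2+\rho^2)\lambda-\rho^2\lambda^3 .$$
Let $(A_m,B,C)$ be a minimal realization of the corresponding $H$, and put $A=A_m-mBC$. Then $n=4$, $CB=-\delta\rho<0$, and (5) holds.

With $M_0=1-\rho^2\lambda^2\in\mathcal M_\rho$, we have
$$F:=\frac{M_0\beta}\alpha=\delta\Big(\frac34\,\frac{1+\lambda}{1-\lambda}+\frac14\,\frac{1-\lambda}{1+\lambda}\Big).$$
This has positive real part in $\mathbb D$ and is imaginary on $\mathbb T\setminus\{\pm1\}$. By Remark 8, the method has rate $\rho$.

Suppose a scheme (3) with the same transfer function has rate $\rho$. Taking $\Omega=\mathbb R^d$ shows that $\mathbf A_m=\mathbf A+m\mathbf B\mathbf C$ has spectral radius at most $\rho$. So
$$H_2(\tau)=-\tau\mathbf C(I-\tau\mathbf A_m)^{-1}\mathbf B_2$$
is analytic in $|\tau|<1/\rho$. It has a simple zero at $0$, since $\mathbf C\mathbf B_2\neq0$. Put
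$$\mathbf K(\tau)=\begin{pmatrix}H+\delta&H_2\\H/\tau&H_2/\tau\end{pmatrix}.$$

### Step 1: multipliers must exist

Let $r\in(\rho,1)$ be such that $r^2$ is not an eigenvalue of $\mathbf A_m$ and $H_2(r^{-2})\ne0$. This excludes finitely many values of $r$. Suppose alternative (b) of Lemma 4 holds for $\mathbf K(\omega/r)$.

The first channel gives $(p,q)$ and an objective $f$ as in (7). The second gives a pair $(s,z)$ satisfying (6), with constants $a,b,c_0$. As in Proposition 5, these modes define a solution of
$$\chi_{k+1}=\mathbf A_m\chi_k+\mathbf Bp_k+\mathbf B_2s_k$$
whose output satisfies $y_k=q_k+\delta p_k$ and $y_{k+1}=z_k$. We add one coordinate to turn the $s_k$ into normal vectors.

Consider the scalar problem $\min\{t+\frac m2t^2:t\ge0\}$. The fixed point of (3) has output $0$ and some normal vector $-\sigma\le0$. The fixed-point equation gives $H(1)=\sigma H_2(1)$, so $\sigma>0$.

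Choose $b'\in(b,c_0-a)$. Adding a multiple of the mode $r^{2k}$ to this fixed point gives a solution of the $d=1$ recursion
$$\chi_{k+1}'=\mathbf A_m\chi_k'+\mathbf B-\mathbf B_2\sigma_k$$
with $\sigma_k\to\sigma$ and output $t_{k+1}=(b'/\sigma)r^{2k}$. For all large $k$ and all $l\ne k$, (6) gives
$$\big\langle(s_k,-\sigma_k),\,(z_l,t_{l+1})-(z_k,t_{k+1})\big\rangle\le\Big(a-c_0+\frac{b'\sigma_k}\sigma\Big)r^{2k}+\Big(b-\frac{b'\sigma_k}\sigma\Big)r^{2l}\le0 .$$

Let $\Omega$ be the closed convex hull of the points $(z_l,t_{l+1})$. The last inequality says that $(s_k,-\sigma_k)\in N_\Omega(y_{k+1},t_{k+1})$ for large $k$. So a tail of $(\chi_k,\chi_k')$ is a trajectory of (3) for the objective $f(x)+t+\frac m2t^2$ on $\Omega$. Its output tends to $0$, and by (7) has norm at least $\delta|p_0|r^k$. This contradicts rate $\rho$.

Hence alternative (a) holds. Letting $r\downarrow\rho$, we obtain $\theta\in[0,1]$ and $M,N\in\mathcal M_\rho$ such that
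$$\operatorname{diag}\big(\theta M,(1-\theta)N\big)\,\mathbf K(\lambda/\rho) \tag{14}$$
has positive semidefinite Hermitian part at all but finitely many $\lambda\in\mathbb T$.

### Step 2: if $\theta>0$, then $M=M_0$

The $(1,1)$ entry of (14) gives $\operatorname{Re}(FM/M_0)\ge0$. Just after $\varphi=0$ and just after $\varphi=\pi$, $F(e^{i\varphi})$ is a positive multiple of $i$. So $\operatorname{Im}(M/M_0)\le0$ there. At $\lambda=\pm1$, $M/M_0$ is real and positive. Differentiating its argument gives
$$\frac{\lambda M'(\lambda)}{M(\lambda)}\le\frac{\lambda M_0'(\lambda)}{M_0(\lambda)}=-\frac{2\rho^2}{1-\rho^2}\qquad(\lambda=\pm1).$$
Multiply by $M(\pm1)>0$ and add the two inequalities. The odd coefficients cancel, leaving
$$\sum_{j\ne0}\mu_{2j}\big(1+j(\rho^{-2}-1)\big)\ge1 .$$
By Bernoulli's inequality, $1+j(\rho^{-2}-1)\le\rho^{-2j}$, with equality only for $j\in\{0,1\}$. Since $\sum\mu_j\rho^{-j}\le1$, this forces $\mu_2=\rho^2$ and $\mu_j=0$ for $j\ne2$. Thus $M=M_0$.

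### Step 3: $N$ cannot be a multiplier

Whether or not $\theta=0$, the $(1,1)$ entry of the Hermitian part of (14) vanishes. By positive semidefiniteness the off-diagonal entry vanishes too:
$$(1-\theta)N\,H/\tau=-\theta\,\overline{MH_2},\qquad\tau=\lambda/\rho .$$
Neither $H$ nor $H_2$ is identically zero, so $0<\theta<1$. Thus $N$ is the rational function
$$N(\lambda)=\text{const}\cdot\frac{\alpha(\lambda)}{R(\lambda)}\,M_0(1/\lambda)\,H_2\Big(\frac1{\rho\lambda}\Big).$$
It is finite and nonzero at $\infty$. Its poles in $|\lambda|>1$ can only be roots of $R$.

Since $R(-1)=-1$, $R(0)=1$ and $R(1)=3$, the cubic $R$ has three simple real roots
$$\lambda_-<-1<\lambda_0<0,\qquad\lambda_+>1 .$$
They sum to zero, so $|\lambda_-|<\lambda_+$.

Next, $R(\pm1/\rho)=1\pm(\rho+1/\rho)\ne0$, so $N$ vanishes at $\pm1/\rho$. Because $N$ has winding number $0$, it has equally many zeros and poles outside $\overline{\mathbb D}$. So both $\lambda_-$ and $\lambda_+$ are poles of $N$.

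For $j\ge1$, the $j$-th Laurent coefficient of $N$ on $\mathbb T$ is therefore $c_-\lambda_-^{-j}+c_+\lambda_+^{-j}$, with $c_-\ne0$. This alternates in sign for large $j$, contradicting $N\in\mathcal M_\rho$. ∎

## 7. Scope

The results concern time-invariant methods with scalar coefficients, and rates that hold in all dimensions. This is also the setting of [2, 3]. Proposition 5 uses all dimensions, and in dimension one the Zames–Falb test is not necessary for stability [7]. I make no claim about rates that hold only in one fixed dimension.

The filters (10) are explicit once a multiplier is known. Their order is finite, but the proof does not bound it in terms of $n$.
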